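\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bt}{\mathbf t}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf The Sklyanin Algebra and the Factorisation\\[2mm]
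of Eight-Vertex Correlation Functions}

\vspace{10mm}
{\bf Abstract}
\end{center}

\noindent
We prove that the correlation functions of the eight-vertex model factorise whenever the crossing parameter has infinite order. On a cylinder of even circumference with arbitrary inhomogeneities, and in any non-degenerate eigenstate, every $n$-point function is a polynomial in three nearest-neighbour functions. The coefficients are given by traces on the Sklyanin algebra and depend neither on the state nor on the size. The factorisation also holds for the infinite XYZ chain at every temperature. This is an elliptic counterpart of the theorem of Jimbo, Miwa and Smirnov for the XXZ chain. We also prove the cancellation identity conjectured by Boos, Jimbo, Miwa, Smirnov and Takeyama.

\section{Introduction}

Baxter found the free energy of the eight-vertex model more than fifty years ago \cite{Bax}, but its correlation functions are much less understood. Jimbo, Miwa and Nakayashiki derived difference equations for them \cite{JMN}. Lashkevich and Pugai wrote them as multiple integrals by means of the vertex-face correspondence \cite{LP}, and Kojima, Konno and Weston extended the method to the fusion models \cite{KKW}. Konno then realised the fused intertwining vectors in Sklyanin's modules of theta functions, and so identified the matrix from which the tail operator of this method is built with an elliptic $6j$-symbol \cite{Ko}. The integral formulae concern the ground state of the infinite lattice, and the number of integrations grows with the number of spins.

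For the six-vertex model much more is known. Boos and Korepin noticed that the integrals reduce to products of single ones \cite{BK}. Boos, Jimbo, Miwa, Smirnov and Takeyama explained this for the ground state through the reduced qKZ equation \cite{BJ1}. The same factorisation was conjectured at finite temperature and at finite length \cite{BGKS,DGHK}, and Jimbo, Miwa and Smirnov proved it on a cylinder with arbitrary data \cite{JMS}. Whether it is peculiar to the XXZ chain is raised as an open question in \cite{Go}.

In the elliptic case there is a conjecture. The authors of \cite{BJ2} proposed an exponential Ansatz for the ground state of the infinite lattice, with coefficients given by traces on the Sklyanin algebra. They showed that it solves the reduced qKZ equation if a certain cancellation identity holds, and left that identity open.

Our aim is to prove the factorisation for general states. Let $D_n(u_1,\dots,u_n)$ be the matrix of $n$-point functions in a non-degenerate eigenstate of the transfer matrix, and write $D_2=1+g$. The matrix $g(u,v)$ has three components, the nearest-neighbour functions $\langle\s^a\s^a\rangle$. We show in Theorem \ref{main} that
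\[
D_n(u_1,\dots,u_n)=\sum_{\pi}\ \prod_{\{i,j\}\in\pi}X_{ij}\bigl(g(u_i,u_j)\bigr)\cdot 1 ,
\]
where $\pi$ runs over the sets of disjoint pairs in $\{1,\dots,n\}$. The operators $X_{ij}(g)$ are linear in $g$ and involve no other information about the state. For generic parameters, $g$ is determined by the eigenvalue through a finite linear system. Theorem \ref{thermal} gives the corresponding statement for the XYZ chain at any temperature, and Theorem \ref{cancel} is the cancellation identity.

The trace formula behind $X_{ij}$ is that of \cite{BJ2}. We also use the discrete form of the reduced qKZ equation, introduced for the XXX chain by Aufgebauer and Kl\"umper \cite{AK} (see \cite{FW} for face models). The main step is to apply the exponential formula to $n+N$ sites, $N$ of which carry the inhomogeneities of the cylinder, and to recover the eigenstate from the result.

Section 2 sets up the model, the Sklyanin algebra, fusion and the reduced qKZ operators. Section 3 contains the theorems just described. The properties of $X_{ij}$ and two auxiliary propositions are proved in the Appendix.

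\subsection{Notations}

Let $\operatorname{Im}\tau>0$ and $\Gamma=\Z+\Z\tau$. We assume $\eta\notin\Q+\Q\tau$. Let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions, with $\theta_1$ vanishing on $\Gamma$, and put
\[
[u]=\frac{\theta_1(u)}{\theta_1(\eta)},\qquad
w_\al(u)=\frac{\theta_{\al+1}(u+\eta/2)}{2\theta_{\al+1}(\eta/2)}\quad(\al=0,1,2,3).
\]
Let $V=\C^2$, $\s^0=1$, and let $\s^a$ $(a=1,2,3)$ be the Pauli matrices. Subscripts indicate tensor factors. On $V\otimes V$ we have the permutation $P$ and the rank one projectors $P^-=(1-P)/2$ and $\Pi_\al=\s_2^\al P^-\s_2^\al$. We set
\[
\cG=\operatorname{span}\{\s^a\otimes\s^a\}_{a=1,2,3}
=\Bigl\{\sum_\al g_\al\Pi_\al\ \Big|\ \sum_\al g_\al=0\Bigr\}.
\]
The map $C(f)=\tr f-f$ is an anti-automorphism of $\End V$, and $C_j$ denotes its action on the factor $j$. For $2\times2$ matrices $f,f'$ with entries in any algebra,
\begin{equation}\label{C}
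P^-f_1=P^-C(f)_2,\qquad f_1P^-=C(f)_2P^-,\qquad
2\tr_a(f_aP^-_{1a}f'_a)=C(f)_1C(f')_1 .
\end{equation}
An operator on $V^{\otimes n}$ is \emph{invariant} if it commutes with the spin reversals $(\s^a)^{\otimes n}$. Put $\s^{(1)}=\s^1$ and $\s^{(\tau)}=\s^3$. A function of $u_1,\dots,u_n$ is \emph{twisted periodic} if, for $\la=1,\tau$, each shift $u_j\to u_j+\la$ conjugates it by $\s_j^{(\la)}$.

\section{Fusion and the Reduced qKZ Operators}

\subsection{The eight-vertex model on a cylinder}

Baxter's $R$-matrix and its spectral decomposition are
\begin{equation}\label{R}
R(u)=\sum_\al w_\al(u)\,\s^\al\otimes\s^\al
=[u+\eta]\sum_\al\frac{w_\al(u/2-\eta)}{w_\al(u/2)}\,\Pi_\al .
\end{equation}
It satisfies the Yang-Baxter equation (YBE), and
\begin{gather}
R(0)=P,\quad R(-\eta)=-2P^-,\quad C_1R(u)=-R(-u-\eta),\quad R(u)R(-u)=\rho(u),\label{Rprop}\\
R(u+1)=-\s_1^1R(u)\s_1^1,\qquad R(u+\tau)=-e^{-\pi i(2u+\eta+\tau)}\s_1^3R(u)\s_1^3,\label{Rper}
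\end{gather}
where $\rho(u)=[\eta+u][\eta-u]$. An entire $\End V$-valued function with the quasi-periodicity \eqref{Rper} is a linear combination of the $w_\al(u)\s^\al$. We write $\check R(u)=PR(u)=1+uh+O(u^2)$. The traceless part of $h$ is a non-zero multiple of
\begin{equation}\label{J}
\sum_aJ_a\,\s^a\otimes\s^a,\qquad J_a=\theta_{a+1}(\eta)/\theta_{a+1}(0).
\end{equation}
Thus $J_1:J_2:J_3=\operatorname{cn}:\operatorname{dn}:1$, at the argument $\pi\theta_3(0)^2\eta$.

Let $N$ be even. Take sites $M=(m_1,\dots,m_N)$ with inhomogeneities $\xi_1,\dots,\xi_N$, and set
\[
T_j(u)=R_{jm_N}(u-\xi_N)\cdots R_{jm_1}(u-\xi_1),\qquad \bt(u)=\tr_jT_j(u).
\]
The $\bt(u)$ and the spin reversals form a commuting family. Let $\Phi$ be a rank one projector which commutes with this family, and let $\bt(u)\Phi=\Lambda(u)\Phi$ with $\Lambda\not\equiv0$. The correlation functions on $n$ adjacent edges of the cylinder are the entries of
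\begin{equation}\label{D}
D_n(u_1,\dots,u_n)=2^n\,\frac{\tr_M\bigl(\Phi\,T_1(u_1)\cdots T_n(u_n)\bigr)}{\Lambda(u_1)\cdots\Lambda(u_n)}.
\end{equation}
Since $D_2$ is invariant and has trace $4$, we have $D_2(u,v)=1+g(u,v)$ with $g(u,v)\in\cG$. The YBE gives $g(u,v)=g(v,u)$.

We call $(\tau,\eta,\xi)$ \emph{generic} if $\eta\notin\Q+\Q\tau$, if $\xi_b-\xi_c\notin\Z\eta+\Gamma$ for $b\ne c$, and if $\bt(u)$ has $2^N$ distinct eigenvalue functions, no two of which are opposite.

\begin{prop}\label{generic}
The non-generic parameters lie in a countable union of proper analytic subsets.
\end{prop}

The proof is in \S\ref{Agen}. We call $\Phi$ \emph{admissible} if it is a limit of eigenprojectors at generic parameters. An algebraically simple joint eigenvalue of the $\bt(u)$ and the spin reversals persists under perturbation, so its projector is admissible, for any $\xi$.

\subsection{The Sklyanin algebra}

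The Sklyanin algebra $\cS=\bigoplus\cS_n$ \cite{Sk} has generators $S_0,\dots,S_3$ and the six relations
\begin{equation}\label{Skl}
[S_0,S_a]=iJ_{bc}(S_bS_c+S_cS_b),\qquad [S_b,S_c]=i(S_0S_a+S_aS_0),
\end{equation}
where $(a,b,c)$ is cyclic and the $J_{bc}$ are certain non-zero constants. With $L(u)=\sum_\al w_\al(u)S_\al\s^\al$, they are equivalent to
\[
R_{12}(u-v)L_1(u)L_2(v)=L_2(v)L_1(u)R_{12}(u-v).
\]
We have $CL(u)=-L(-u-\eta)$ and $L(u)L(-u)=\delta(u)$, where $\delta(u)\in\cS_2$ is central. It is a combination of the two Casimir elements $K_0,K_2$, with coefficients which form a basis of the even theta functions of order two. By \eqref{C},
\begin{equation}\label{qdet}
P^-_{12}L_1(u-\eta)L_2(u)=-\delta(u)P^-_{12}=L_1(u)L_2(u-\eta)P^-_{12}.
\end{equation}
The representation $S_\al\mapsto\s^\al$ sends $L$ to $R$ and $\delta$ to $\rho$.

\begin{thm}[{\cite{SS}; see also \cite{Sm}}]\label{SS}
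Let $E=\C/\Gamma$, and let $\cL$ be the line bundle of degree $4$ whose sections are spanned by the $\theta_{\al+1}(2z)$. There is a translation $\varphi$ of $E$, by $\eta/2$ or $-\eta/2$, such that $B=\cS/(K_0,K_2)$ has components
\[
B_n=H^0(E,\cL_n),\qquad \cL_n=\cL\otimes\varphi^*\cL\otimes\cdots\otimes(\varphi^{n-1})^*\cL,
\]
and product $(ff')(z)=f(z)f'(\varphi^nz)$ for $f\in B_n$. The generator $S_\al$ corresponds to a non-zero multiple of $\theta_{\al+1}(2z)$.
\end{thm}

The next fact is proved in \cite{BJ2} for generic $\eta$. We prove it for all $\eta\notin\Q+\Q\tau$ in \S\ref{Atr}.

\begin{prop}\label{HH}
Modulo commutators, each element of $\cS_{2r}$ $(r\ge1)$ has the form $\sum_\al p_\al(K_0,K_2)S_\al^2$, with $p_\al$ homogeneous of degree $r-1$. For a given word in the generators, the $p_\al$ can locally be chosen continuous in $(\eta,\tau)$.
\end{prop}

A \emph{trace of weight $x$} is a linear form $\Tr$ on $\cS$ which vanishes on commutators and satisfies
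\[
\Tr(\delta(v)y)=[x/2+v][x/2-v]\Tr(y)\qquad(y\in\cS).
\]
Under such a trace $K_i$ may be replaced by a scalar $K_i(x)$, which is a theta function of order two in $x/2$.

\subsection{Fusion}

We recall the fusion procedure \cite{DJKMO,Ko} in the form we need. Let $W_k\subset V_{a_1}\otimes\cdots\otimes V_{a_k}$ be the space of symmetric tensors, and put $v_i=v+(i-\frac{k+1}2)\eta$.

\begin{lem}\label{fusion}
The operator
\[
L^{(k)}_j(v)=\frac{R_{a_1j}(v_1)\cdots R_{a_kj}(v_k)}{[v_2]\cdots[v_k]}
\]
preserves $W_k\otimes V_j$. It is the $L$-operator of a representation of $\cS$ on $W_k$, whose trace has weight $\pm(k+1)\eta$. The image of $L^{(k)}_j(\frac{k+1}2\eta)$ on $W_k\otimes V_j$ consists of totally symmetric tensors.
\end{lem}

\begin{proof}
The first claim follows from \eqref{qdet}. If $v_i=0$ with $i\ge2$, the numerator contains $R_{a_{i-1}j}(-\eta)P_{a_ij}=-2P_{a_ij}P^-_{a_{i-1}a_i}$, so it vanishes on $W_k\otimes V_j$. Hence $L^{(k)}$ is entire. It satisfies \eqref{Rper} and the $RLL$ relation, so it defines a representation. By \eqref{Rprop}, $L^{(k)}(v)\,CL^{(k)}(v-\eta)=[v_0][v_{k+1}]$, which gives the weight. At $v=\frac{k+1}2\eta$ the leftmost factor is $R_{a_1j}(\eta)$, whose image is symmetric in $a_1$ and $j$.
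\end{proof}

\subsection{The reduced qKZ operators}

Let $I$ be a finite set of sites with variables $u_i$. An element $D$ of $\cH_I$ is a collection of operators $D_o$ on $\bigotimes_{i\in I}V_i$, one for each linear order $o$ of $I$, such that for adjacent sites $i,j$
\begin{equation}\label{exch}
R_{ij}(u_i-u_j)\,D_{\cdots ij\cdots}=D_{\cdots ji\cdots}\,R_{ij}(u_i-u_j).
\end{equation}
For generic $u$, any one $D_o$ can be chosen freely and determines the others. All our elements and maps are meromorphic in $u$. We call $D$ holomorphic if every $D_o$ is. We call it \emph{symmetric} in $i,j$ if it is unchanged when the labels $i,j$ are exchanged together with their variables. The identity $1$ and the functions \eqref{D} define symmetric elements.

\begin{lem}\label{poles}
{\rm(i)} At a generic point of a hyperplane $u_i-u_j\in\pm\eta+\Gamma$, the regularity of $D_o$ depends only on whether $i$ precedes $j$. Along any other hypersurface the order of the pole of $D_o$ does not depend on $o$.

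{\rm(ii)} If $D$ is twisted periodic and symmetric in $i,j$, it cannot have a simple pole along $u_i-u_j\in\Gamma$.
\end{lem}

\begin{proof}
Part (i) holds because $R(u)$ is invertible for $u\notin\pm\eta+\Gamma$. In an order with $i,j$ adjacent, exchanging $u_i$ and $u_j$ conjugates a symmetric $D$ by $\check R(u_i-u_j)$. As $\check R(0)=1$, the residue at $u_i=u_j$ equals its own negative.
\end{proof}

Let $\ell_i$ and $r_i:\cH_I\to\cH_{I\setminus i}$ be the maps $\frac12\tr_i$, taken in an order where $i$ is first and last respectively. Define an involution $\dagger$ by letting $(D^\dagger)_o$ be the transpose of $D$ in the reversed order. It exchanges $\ell_i$ and $r_i$.

Choose an order of $J=I\setminus i$ and let $\bR_i=\prod_{j\in J}R_{ji}(u_j-u_i)$ in this order. Then $D_{iJ}=\bR_i\psi$ and $D_{Ji}=\psi\bR_i$ for one operator $\psi$. We define an element $A_iD$, \emph{at the point where $u_i$ is replaced by $u_i-\eta$}, by
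\begin{equation}\label{A}
(A_iD)_{iJ}=C_i(\psi)C_i(\bR_i)=2\tr_a\bigl(\bR_a^{-1}D_{aJ}P^-_{ia}\bR_a\bigr),\qquad
(A_iD)_{Ji}=C_i(\bR_i)C_i(\psi).
\end{equation}
Here $a$ is a copy of the site $i$. The two formulae are consistent because $C_i(\bR_i)$ is proportional to the inverse of the shifted $\bR_i$. By the YBE they do not depend on the order of $J$. The reduced qKZ system \cite{JMN,BJ2} asks for symmetric elements $D_I\in\cH_I$ with
\begin{equation}\label{rqkz}
\ell_iD_I=D_{I\setminus i},\qquad D_I|_{u_i\to u_i-\eta}=A_iD_I .
\end{equation}

\begin{lem}\label{Acomm}
We have $\ell_iA_i=r_i$ and $r_iA_i=\ell_i$. The map $A_i$ commutes with $\dagger$, and with $\ell_j,r_j,A_j$ for $j\ne i$.
\end{lem}

\begin{proof}
The statements on $\ell_i,r_i$ and $\dagger$ are read off from \eqref{A}. For $r_j$, put $j$ last in the trace formula in \eqref{A}; the two factors $R_{ja}^{\pm1}$ cancel under $\tr_a\tr_j$. The case of $\ell_j$ follows by $\dagger$.

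For the last claim let $R=R_{21}(u_2-u_1)$, and let $\bR_1,\bR_2$ be the products over $J=I\setminus\{1,2\}$. Put $\bar\bR_i=C_i\bR_i$ and $\bar R=C_1R=C_2R$. Write $D_{12J}=R\,\bR_1\bR_2\psi$ and $\bar\psi=C_1C_2\psi$. By \eqref{A} and the YBE,
\[
(A_1D)_{2J1}=\bar\bR_1\bar R\,\bR_2\,C_1\psi=\bR_2\bar R\,\bar\bR_1\,C_1\psi,\qquad
(A_2A_1D)_{J12}=R\,\bar\bR_2\bar\bR_1\bar\psi .
\]
Exchanging the roles of $1$ and $2$ replaces $R$ by $R^{-1}$ and $\psi$ by $R\psi R$. Hence
\[
(A_1A_2D)_{J21}=R^{-1}\bar\bR_1\bar\bR_2R\,\bar\psi R=\bar\bR_2\bar\bR_1\bar\psi R=(A_2A_1D)_{J21}.\qedhere
\]
\end{proof}

Finally, let $D\in\cH_I$ be regular at generic points of $u_j=u_i+\eta$, and let $D'\in\cH_{I\setminus\{i,j\}}$. We say that $D$ \emph{reduces to $D'$ along $(i,j)$} if $P^-_{ij}D=P^-_{ij}D'$ on this hyperplane, in an order where $i$ immediately precedes $j$. By \eqref{qdet}, $P^-_{ij}(R_{ip}R_{jp})^{\pm1}=c^{\pm1}P^-_{ij}$ there, for a scalar $c$. So the condition holds in all such orders if it holds in one, and it is preserved when $\ell_p$, $r_p$ or $A_p$ $(p\ne i,j)$ is applied to both $D$ and $D'$.

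\section{The Factorisation}

\subsection{The pair operator}

Let $J=(3,\dots,n)$, $x=u_1-u_2$ and $\mu=(u_1+u_2)/2$. For a trace of weight $x$ and $D\in\cH_J$, we follow \cite{BJ2} and define an element of $\cH_{\{1,2\}\cup J}$, in the order $12J$, by
\begin{equation}\label{Y}
Y_J(D)=\frac{\Tr\bigl(L_n(\mu-u_n)\cdots L_2(\mu-u_2)\,P_{12}D\,L_2(u_2-\mu)\cdots L_n(u_n-\mu)\bigr)}{\prod_{p\in J}[u_1-u_p][u_p-u_2]}.
\end{equation}
The denominator is the value of $\prod_p\delta(u_p-\mu)$. As $\delta(x/2)$ has the value $0$, we may replace $P_{12}$ by $-2P^-_{12}$. By \eqref{Skl}, $S_\al S_\beta$ is a sum of commutators for $\al\neq\beta$. Hence
\[
Y_\emptyset=-2\sum_\al w_\al(x/2)w_\al(-x/2)\Tr(S_\al^2)\,\Pi_\al\ \in\cG .
\]
Thus $Y_\emptyset$ determines the numbers $\Tr S_\al^2$, and by Proposition \ref{HH} these determine $Y_J$. To make this explicit, reduce the argument of $\Tr$ in \eqref{Y}, word by word, to $\sum_\al p_\al(D;K_0,K_2)S_\al^2$. For $g=\sum_\al g_\al\Pi_\al\in\cG$ put
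\begin{equation}\label{X}
X_{12}(g)D=-\sum_\al\frac{g_\al}{2w_\al(x/2)w_\al(-x/2)}\cdot
\frac{p_\al(D;K_0(x),K_2(x))}{\prod_{p\in J}[u_1-u_p][u_p-u_2]} .
\end{equation}
Then $X_{12}(g)1=g$ if $J$ is empty, and for every trace of weight $x\notin\pm\eta+\Gamma$,
\begin{equation}\label{XY}
X_{12}(Y_\emptyset)=Y_J .
\end{equation}

\begin{thm}\label{pair}
The map $X_{12}(g):\cH_J\to\cH_{\{1,2\}\cup J}$ depends neither on the choice of the $p_\al$ nor on the order of $J$. It has the following properties, where $p,q\in J$ are distinct.
\begin{itemize}
\item[\rm(i)] $X_{12}(g)=X_{21}(g)$ and $A_1X_{12}(g)=X_{12}(A_1g)$.
\item[\rm(ii)] $\ell_1X_{12}(g)=r_1X_{12}(g)=0$. The map $X_{12}(g)$ commutes with $\ell_p$, $r_p$, $A_p$, $X_{pq}(g')$, $\dagger$ and the spin reversals.
\item[\rm(iii)] If $g(u_1,u_2)$ and $D$ are twisted periodic and $D$ is invariant, then $X_{12}(g)D$ is twisted periodic.
\item[\rm(iv)] If $g$ and $D$ are holomorphic, then $X_{12}(g)D$ has at most simple poles along $u_p-u_1\in\Gamma$ and $u_p-u_2\in\Gamma$ $(p\in J)$, and no other poles.
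\item[\rm(v)] $X_{12}(g)$ preserves reduction along $(p,q)$. The element $X_{12}(g)1$ reduces to $0$ along $(2,p)$ and along $(p,2)$.
\end{itemize}
\end{thm}

The algebraic relations in this list correspond to relations in \cite{BJ1,BJ2}. We need them for an arbitrary $g$, together with the exact set of poles, so we give a full proof in \S\S\ref{Afus}--\ref{Apair}.

\subsection{The cancellation identity}

For a pair of sites $\{1,j\}$ let $h_j=A_11-1\in\cG$.

\begin{thm}\label{cancel}
On $I=\{1,\dots,n\}$ we have
\[
A_11=1+\sum_{j=2}^nX_{1j}(h_j)1 .
\]
\end{thm}

The idea of turning the difference of the two sides into a linear form on $B$ is from \cite[\S3.2]{BJ2}, where one constant was left undetermined. We shall see that the trace conditions at the two ends of the row force it to vanish.

\begin{proof}
The cases $n=1,2$ are trivial. Let $n\ge3$, assume the result for smaller sets, and let $Z$ be the left side minus the right side. By translation invariance we take the shifted variable of the site $1$ to be $0$. The element $Z$ is twisted periodic and symmetric in $2,\dots,n$.

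\emph{Poles.} By \eqref{A} and Lemma \ref{poles}(i), $A_11$ has only simple poles, along $u_j\in\Gamma$ and $u_j\in2\eta+\Gamma$. By \eqref{res} below and \eqref{XY}, its residue at $u_j=2\eta$ equals that of $X_{1j}(h_j)1$. The poles along $u_j-u_p\in\Gamma$ allowed by Theorem \ref{pair}(iv) are excluded by Lemma \ref{poles}(ii). Therefore $\tilde Z=Z\prod_{j\ge2}\theta_1(u_j)$ is entire in every order.

\emph{Induction.} By Lemma \ref{Acomm}, Theorem \ref{pair}(ii),(v) and the induction hypothesis, $\ell_jZ=r_jZ=0$ for all $j\in I$, and $Z$ reduces to $0$ along $(2,3)$.

\emph{A linear form on $\cS_n$.} Put $\bar L(u)=L(u-\eta/2)$. The coefficient of $S_\al\s^\al$ in it is proportional to $\theta_{\al+1}(u)$. Hence $\bar L(0)$ involves exactly $S_1,S_2,S_3$, and $\bar L'(0)=cS_0$ with $c\ne0$. By quasi-periodicity and $\ell_1Z=0$,
\[
\tilde Z_{12\cdots n}=\zeta\bigl(\bar L_1(0)\bar L_2(u_2)\cdots\bar L_n(u_n)\bigr)
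\]
for a unique linear form $\zeta$ on words of length $n$ in four free letters $S_\al$ which vanishes on the words beginning with $S_0$. By symmetry and \eqref{exch}, $\zeta$ respects the relations \eqref{Skl} in the positions $j,j+1$ for $j\ge2$.

To treat the first two positions, observe that
\[
\tilde Z_{213\cdots n}=\zeta\bigl(\bar L_2(u_2)\bar L_1(0)\bar L_3(u_3)\cdots\bar L_n(u_n)\bigr).
\]
Indeed, both sides are traceless on $V_2$, so as functions of $u_2$ they are combinations of the $\theta_{a+1}(u_2)\s_2^a$ with $a\neq0$. Such a function is determined by its value at $u_2=0$, where the two sides agree because $R(0)=P$. Now \eqref{exch} shows that $\zeta$ kills the entries of $\check R(-u)\bar L_1(0)\bar L_2(u)-\bar L_1(u)\bar L_2(0)\check R(-u)$ in the first two positions. The derivative of this expression at $u=0$ is
\[
c\bigl(\bar L_1(0)S_0-S_0\bar L_2(0)\bigr)-[h,\bar L_1(0)\bar L_2(0)].
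\]
The coefficients of $\s_1^a$ and $\s_2^a$ are six relations of $\cS$. They express $S_aS_0$ and $S_0S_a$ through words without $S_0$, so they are independent and span the relations \eqref{Skl}. Thus $\zeta$ is a linear form on $\cS_n$.

\emph{Vanishing.} By \eqref{qdet}, the reduction along $(2,3)$ says that $\zeta$ kills $\cS_1\delta(u)\cS_{n-3}$. Since $\delta(u)$ is central, $\zeta$ descends to $B_n$. It vanishes on $S_0B_{n-1}$ by construction, and on $B_{n-1}S_0$ because $r_nZ=0$. By Theorem \ref{SS}, these are the spaces of sections of $\cL_n$ which vanish on $\Delta=\frac12\Gamma/\Gamma$ and on $\varphi^{1-n}\Delta$ respectively. The two divisors are disjoint since $(n-1)\eta\notin\Gamma$. For $n\geq3$, the Riemann-Roch theorem gives
\[
\dim(S_0B_{n-1}+B_{n-1}S_0)=2(4n-4)-(4n-8)=4n=\dim B_n .
\]
Hence $\zeta=0$.
\end{proof}

Let $g(u,v)=g(v,u)$ be any meromorphic function with values in $\cG$. Define
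\begin{equation}\label{F}
F_I[g]=\sum_\pi\ \prod_{\{i,j\}\in\pi}X_{ij}\bigl(g(u_i,u_j)\bigr)\cdot1 .
\end{equation}
Here $\pi$ runs over all sets of disjoint pairs in $I$, and $1$ is the identity on the unpaired sites. By Theorem \ref{pair}(i),(ii) the order of the factors is immaterial.

\begin{prop}\label{Fprop}
The elements $F_I=F_I[g]$ are symmetric and invariant, and $\ell_iF_I=r_iF_I=F_{I\setminus i}$. Moreover
\begin{equation}\label{defect}
F_I|_{u_1\to u_1-\eta}-A_1F_I=\sum_{j\ne1}X_{1j}\Bigl(F_{\{1,j\}}|_{u_1\to u_1-\eta}-A_1F_{\{1,j\}}\Bigr)F_{I\setminus\{1,j\}} .
\end{equation}
If $g$ is twisted periodic and $f(u)f(v)g(u,v)$ is entire for an entire function $f\not\equiv0$, then $F_I$ is twisted periodic and $F_I\prod_if(u_i)$ is entire.
\end{prop}

\begin{proof}
The first sentence follows from Theorem \ref{pair}(i),(ii). The terms of \eqref{F} in which the site $1$ is paired add up to $\sum_jX_{1j}(g)F_{I\setminus\{1,j\}}$, and $A_1$ sends this to $\sum_jX_{1j}(A_1g)F_{I\setminus\{1,j\}}$. In the remaining terms we move $A_1$ to the right and apply Theorem \ref{cancel}. This gives the same terms with $u_1$ shifted, plus $\sum_jX_{1j}(h_j)F_{I\setminus\{1,j\}}$. Hence \eqref{defect} holds.

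Let $F^{(m)}$ be the part of \eqref{F} with $m$ pairs. It is symmetric, and $mF_I^{(m)}=\sum_{i<j}X_{ij}(g)F^{(m-1)}_{I\setminus\{i,j\}}$. The last claim follows by induction on $m$ from Theorem \ref{pair}(iii),(iv) and Lemma \ref{poles}(ii).
\end{proof}

\noindent{\it Remark 1.}
By \eqref{defect}, $F[g]$ solves \eqref{rqkz} for all $n$ as soon as it does for $n=2$. The operators $\widehat X_{a,n}$ of \cite{BJ2}, whose variables $t_j,\eta$ are half of ours, are built from \eqref{Y}. By \eqref{XY} and periodicity, their Ansatz is $2^{-n}F[g]$, with $g$ the nearest-neighbour function of the ground state. In terms of Baxter's partition function per site $\kappa(x)$, this $g$ is given by
\begin{equation}\label{gB}
\tr\bigl((1+g)R(x)^{-1}\partial R(x)\bigr)=4\,\partial\log\kappa(x),\qquad\partial=\partial_x,\ \partial_\eta,\ \partial_\tau .
\end{equation}
It solves \eqref{rqkz} for $n=2$, by \eqref{omega} below and the relations $\kappa(x)\kappa(-x)=\rho(x)$, $\kappa(x-\eta)=\pm\kappa(-x)$. So the Ansatz satisfies the reduced qKZ equation, as conjectured in \cite{BJ2}.

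\subsection{Correlation functions in an eigenstate}

\begin{thm}\label{main}
Let $\eta\notin\Q+\Q\tau$, let $N$ be even, and let $\xi_1,\dots,\xi_N$ be arbitrary. Let $\Phi$ be an admissible eigenprojector, and put $g=D_2-1$. Then for every $n$
\[
D_n(u_1,\dots,u_n)=\sum_\pi\ \prod_{\{i,j\}\in\pi}X_{ij}\bigl(g(u_i,u_j)\bigr)\cdot1 ,
\]
the right side being taken in the order $(1,\dots,n)$. For generic parameters, $g$ is the only symmetric, twisted periodic, $\cG$-valued function such that $\Lambda(u)\Lambda(v)g(u,v)$ is entire and
\begin{equation}\label{disc}
1+g(\xi_b-\eta,v)=A_1\bigl(1+g(\xi_b,v)\bigr)\qquad(b=1,\dots,N).
\end{equation}
\end{thm}

Each component of $\Lambda(u)\Lambda(v)g(u,v)$ is a symmetric theta function of order $N$. So \eqref{disc} is a linear system for $3N(N+1)/2$ numbers, and it involves the state only through $\Lambda$.

\begin{proof}
At generic $u$ the operators $X_{ij}$ are continuous in $(\eta,\tau)$, by Proposition \ref{HH}. Hence it is enough to treat generic parameters. We may then reorder $M$ freely, since this conjugates $T_j(u)$ and $\Phi$ by a constant invertible operator.

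\emph{Step 1: $g=D_2-1$ has the listed properties.} Only \eqref{disc} needs a proof. Write $m=m_b$ and $\xi=\xi_b$, and arrange that $T_j(u)=R_{jm}(u-\xi)T'_j(u)$. Then $T_1(\xi)=\bt(\xi)P_{1m}$. By \eqref{Rprop}, $T_1(\xi)\,C_1T_1(\xi-\eta)$ is the scalar $d=\prod_c\rho(\xi-\xi_c)\neq0$. It follows that
\begin{equation}\label{tt}
\bt(\xi)\bt(\xi-\eta)=d,\qquad T_1(\xi-\eta)=2P^-_{1m}\bt(\xi-\eta).
\end{equation}
Put $\psi_{m2}=4\tr_{M\setminus m}(T_2'(v)\Phi)/\Lambda(v)$. At $u_1=\xi$, in the order $12$, the function $D_2$ equals
\[
\tr_m(P_{1m}R_{2m}\psi_{m2})=R_{21}\psi_{12}.
\]
At $u_1=\xi-\eta$, in the order $21$, it equals
\[
2\tr_m(R_{2m}P^-_{1m}\psi_{m2})=C_1(R_{21})\,C_1(\psi_{12}).
\]
By \eqref{A} this is \eqref{disc}.

\smallskip
Now let $g$ be \emph{any} function with the listed properties, and let $F=F[g]$. We show that $F=D$, which proves both assertions. We consider $F$ on $M\cup J$, where $J=(1,\dots,n)$ and the site $m_b$ has the variable $\xi_b$. This specialisation is allowed by Proposition \ref{Fprop}, since $\Lambda(\xi_b)\Lambda(\xi_b-\eta)\ne0$ by \eqref{tt}. Put $T_J=T_1(u_1)\cdots T_n(u_n)$ and $\Lambda_J=\prod_{j\in J}\Lambda(u_j)$. By \eqref{exch} there is a meromorphic $\Psi_n(u_1,\dots,u_n)$ with
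\begin{equation}\label{Psi}
\Lambda_JF_{MJ}=2^nT_J\Psi_n,\qquad \Lambda_JF_{JM}=2^n\Psi_nT_J .
\end{equation}

\emph{Step 2: $\Psi_n$ is a constant operator acting only on $M$.} The functions $\Lambda(u)$ and $T_j(u)$ have the same scalar multipliers, so $\Psi_n$ is twisted periodic. As $\Lambda_JF_{MJ}$ is entire, $\Psi_n$ can have poles only along $u_j\in\xi_b\pm\eta+\Gamma$. It suffices to examine $u_j=\xi_1\pm\eta$. Put
\[
\bR^{(b)}=\prod_{j\in J}R_{jm_b}(u_j-\xi_b),\qquad R'=\prod_{b=2}^NR_{m_bm_1}(\xi_b-\xi_1),\qquad F_{MJ}=R'\bR^{(1)}\psi .
\]
By \eqref{defect} and \eqref{disc},
\[
F_{MJ}|_{u_{m_1}=\xi_1-\eta}=C_{m_1}(\psi)\,C_{m_1}(R'\bR^{(1)}).
\]
The last factor is, up to sign, a product of the matrices $R(\xi_1-\eta-u_j)$ and $R(\xi_1-\eta-\xi_b)$. It is invertible at generic points of $u_j=\xi_1\pm\eta$, because $R(-2\eta)$ and $R(0)$ are invertible. So $\Lambda_J\psi$ is regular there. Now $T_J=\bR^{(N)}\cdots\bR^{(1)}$, and the YBE gives $T_JR'=R'\bR^{(1)}\bR^{(N)}\cdots\bR^{(2)}$. Therefore
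\[
2^n\Psi_n=R'\,(\bR^{(N)}\cdots\bR^{(2)})^{-1}\Lambda_J\psi
\]
is regular as well. Thus $\Psi_n$ is entire and twisted periodic. Hence it is constant and commutes with all $\s_j^a$ for $j\in J$.

\emph{Step 3: $\Psi_n=2^N\Phi$.} Apply $r_n$ to the first equation of \eqref{Psi} and $\ell_1$ to the second. We obtain
\[
\bt(u)\Psi_n=\Lambda(u)\Psi_{n-1}=\Psi_n\bt(u)\qquad(n\ge1).
\]
Let $\Phi'\ne\Phi$ be another eigenprojector, with eigenvalue $\Lambda'$. If $\Phi'\Psi_{n-1}$ or $\Psi_{n-1}\Phi'$ were non-zero, $\Lambda'$ would be a constant multiple of $\Lambda$. By \eqref{tt} the constant would be $\pm1$, which is excluded for generic parameters. So every $\Psi_n$ is a multiple of $\Phi$, and then $\Psi_n=\Psi_{n-1}$. Since $\tr\Psi_0=\tr F_M=2^N$, we get $\Psi_n=2^N\Phi$.

Finally $F_J=2^{-N}\tr_MF_{MJ}=2^n\tr_M(T_J\Phi)/\Lambda_J=D_n$.
\end{proof}

\noindent{\it Remark 2.}
The formula does not contain $N$, so at generic $u$ it passes to every limit $N\to\infty$ in which the $g(u_i,u_j)$ converge. In particular, for ground states obtained in this way, the conjecture of \cite{BJ2} that their Ansatz gives the correlation functions follows for all $n$ from its case $n=2$. That case is the formula \eqref{gB}, which rests on Baxter's evaluation of $\kappa$; we do not prove it here. We also say nothing about $\eta$ of finite order, or about states which break the spin reversal symmetry.

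\subsection{Connection with the XYZ chain}

Let all $\xi_b=0$. Then $\bt(0)$ is the cyclic shift, and $\bt(0)^{-1}\bt'(0)$ is, up to a factor and an additive constant, the periodic XYZ Hamiltonian
\[
H=\sum_j\sum_{a=1}^3J_a\,\s_j^a\s_{j+1}^a .
\]
Since $T_j(0)=\bt(0)P_{jm_N}$, the matrix $2^{-n}D_n(0,\dots,0)$ is for $n\le N$ the reduced density matrix of $\Phi$ on $n$ consecutive sites. We number the sites of the ring accordingly. Write
\[
g(u,v)=\sum_{a,k,l}g^a_{kl}\,u^kv^l\,\s^a\otimes\s^a .
\]
Substitute $u_j=j\varepsilon$ in $2^{-n}F_{\{1,\dots,n\}}[g]$ and take the constant term in $\varepsilon$. The $X_{ij}$ are meromorphic in $\varepsilon$, so the result is a matrix-valued polynomial $\mathcal P_n$, of degree at most $n/2$, in finitely many $g^a_{kl}$. Its coefficients depend only on $\eta$ and $\tau$.

Define local operators $O^a_{kl}$ as the coefficients of $u^kv^l$ in $U^{-1}\s_0^a\s_1^aU$, where
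\[
U=\check R_{-1,0}(u)\check R_{-2,-1}(u)\cdots\check R_{-s,-s+1}(u)\cdot
\check R_{12}(-v)\check R_{23}(-v)\cdots\check R_{s,s+1}(-v).
\]
As $\check R(0)=1$, the operator $O^a_{kl}$ acts on the sites $-k,\dots,l+1$ and does not depend on $s>k,l$.

We now take $\tau\in i\R_{>0}$ and $\eta\in\R\setminus\Q$. Up to scale and rotations of the spins, this covers all XYZ chains with distinct $|J_a|$, apart from countably many curves in the plane of coupling ratios.

\begin{thm}\label{thermal}
Let $\langle\,\cdot\,\rangle$ be the Gibbs state of the infinite XYZ chain at any positive temperature. Its reduced density matrix on $n$ consecutive sites is $\mathcal P_n$ evaluated at $g^a_{kl}=\langle O^a_{kl}\rangle$. The same holds for every translation ergodic limit of states on even rings whose density matrices are functions of the $\bt(u)$.
\end{thm}

\begin{proof}
First let $\Phi$ be admissible. By \eqref{exch}, on the sites $-s,\dots,s+1$ we have
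\[
D_{2s+2}(0,\dots,0,u,v,0,\dots,0)=U\,D_{2s+2}(u,0,\dots,0,v)\,U^{-1}.
\]
Take the trace against $\s_0^a\s_1^a$. The operators $O^a_{kl}$ with $k,l<s$ do not act on the two end sites, and tracing these sites out removes $u$ and $v$ from the arguments on the right. Hence $g^a_{kl}=\tr(\Phi O^a_{kl})$ for $N\ge2s$. By Theorem \ref{main}, the asserted formula holds in the state $\Phi$ for all large $N$.

For real $\eta$ and imaginary $\tau,\xi_b$, equation \eqref{Rprop} gives $\bt(u)^*=\bt(-\bar u-\eta)$, so the eigenprojectors are orthogonal. Generic parameters are dense among these, by Proposition \ref{generic}. By compactness, at $\xi=0$ the identity is a sum of $2^N$ mutually orthogonal admissible projectors $\Phi_i$. The states on the rings therefore have the form $\langle\,\cdot\,\rangle_N=\sum_ip_i\tr(\Phi_i\,\cdot\,)$, with a probability vector $(p_i)$.

Let $O$ be a local operator and let $\bar O$ be the average of $d$ consecutive translates of $O-\langle O\rangle$. Each $\Phi_i$ is translation invariant, so
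\[
\sum_ip_i\,\bigl|\tr(\Phi_iO)-\langle O\rangle\bigr|^2\le\langle\bar O^*\bar O\rangle_N .
\]
By ergodicity the right side tends to $0$ as first $N$ and then $d$ tend to infinity. Thus we can choose $\Phi_i$, depending on $N$, whose values on any finite set of local operators converge to those of $\langle\,\cdot\,\rangle$. The polynomial identity passes to the limit.

Finally, the Gibbs state of a one-dimensional chain with finite range interaction is unique and clustering \cite{Ar}. So it is an ergodic limit of the Gibbs states of the rings.
\end{proof}

\appendix
\section{Proofs of Propositions \ref{generic}, \ref{HH} and Theorem \ref{pair}}

\subsection{Proof of Proposition \ref{generic}}\label{Agen}

Here we allow all $\eta\notin\Gamma$. The parameter space is connected, and each of the two spectral conditions fails on an analytic subset. So it suffices to satisfy each of them somewhere. Take $\tau$ imaginary. As $\eta\to0$,
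\[
\frac{R(u)}{w_0(u)}=1+\frac\eta2\sum_af_a(u)\,\s^a\otimes\s^a+O(\eta^2),\qquad f_a(u)^2=\wp(u)-e_a,\quad f_a(u)\sim\frac1u .
\]
Hence $\bt(u)/\prod_bw_0(u-\xi_b)\to2$, and for small $\eta$ no two eigenvalues are opposite.

The first non-scalar terms in $\eta$ of $\bt(\xi_b)$ and of $\bt(u)$ are proportional to
\[
H_b=\sum_{c\neq b}\sum_af_a(\xi_b-\xi_c)\s_b^a\s_c^a,\qquad
H(u)=\sum_{b<c}\sum_af_a(u-\xi_b)f_a(u-\xi_c)\s_b^a\s_c^a .
\]
Let $\xi_b=\varepsilon^{N+1-b}$ and $\varepsilon\to0$. Then $\xi_bH_b\to\sum_{c<b}\sum_a\s_b^a\s_c^a$. The joint eigenspaces of these limits are labelled by the total spins of the first $b$ sites, for all $b$. They are irreducible $\mathfrak{su}(2)$-modules, of integer spin since $N$ is even.

On each of them $H(u)$ tends, up to a factor and a constant, to $\sum_ae_a(\sum_b\s_b^a)^2$. This operator is self-adjoint and commutes with the Klein group of rotations by $\pi$ about the axes. Fix a non-trivial element of the group. On each of its eigenspaces the operator is tridiagonal with non-zero off-diagonal entries, because the $e_a$ are distinct, and so it has simple spectrum there. Any two characters of the Klein group agree on some non-trivial element. Hence the spectrum on the whole module is simple. Simplicity of the joint spectrum persists for small $\varepsilon$, and then for small $\eta$. \qed

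\subsection{Proof of Proposition \ref{HH}}\label{Atr}

The case $r=1$ follows from \eqref{Skl}. Since $K_0,K_2$ are central, the general case follows by induction once we show that $[B_1,B_d]=B_{d+1}$ for $d\ge2$.

Identify $B_1\otimes B_d$ with $H^0(E\times E,\cL\boxtimes\cL_d)$. By Theorem \ref{SS}, the products in the two orders are the restrictions to the disjoint curves $E'=\{(z,\varphi z)\}$ and $E''=\{(\varphi^dz,z)\}$. The bundle $(\cL\boxtimes\cL_d)(-E'-E'')$ has self-intersection $16(d-1)>0$ and positive degree on the fibres. It is therefore ample, and its $H^1$ vanishes. So there is a section with any prescribed restriction to $E'$ and zero restriction to $E''$. This proves the claim.

In the free algebra, the result says that a certain linear map between fixed finite-dimensional spaces, holomorphic in $(\eta,\tau)$, is surjective. Such a map locally has a holomorphic right inverse, which gives the continuity. \qed

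\subsection{The traces of the fused representations}\label{Afus}

Let $x_k=-(k+1)\eta$ for $k\geq1$. Let $Y^{(k)}_J$ be \eqref{Y} at $x=x_k$ for the trace over $W_k$, and put $y_k=Y^{(k)}_\emptyset$.

\begin{lem}\label{step}
There are non-zero constants $c_0,c_1,\dots$, independent of $J$, such that $A_1Y_J^{(k)}=c_kY_J^{(k+1)}$ for $k\ge1$, and
\begin{equation}\label{res}
\operatorname*{Res}_{u_2=u_1+\eta}A_1D=c_0Y^{(1)}_J(D')
\end{equation}
whenever $D$ reduces to $D'$ along $(1,2)$. In \eqref{res}, $u_1$ is the variable before the shift.
\end{lem}

\begin{proof}
In \eqref{A} write $\bR_a=R_{2a}\bR'$. The residue of $R(u)^{-1}$ at $u=\eta$ is a multiple of $P^-$, and $2P^-_{a2}P^-_{1a}=P^-_{a2}P_{12}$. So the left side of \eqref{res} is a multiple of $\tr_a(\bR'^{-1}P^-_{a2}P_{12}D'R_{2a}(\eta)\bR')$, which is $-\frac12Y^{(1)}_J(D')$.

Next, on $W_k$ put $L^\pm=L_2^{(k)}(\pm\frac{k+1}2\eta)$ and $G=\prod_{p\in J}L^{(k)}_p(u_p-\mu)$. Then $Y_J^{(k)}(D)=\tr_{W_k}(G^{-1}L^-P_{12}DL^+G)$, and \eqref{A} gives
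\[
A_1Y_J^{(k)}(D)=\tr_{W_k\otimes V_a}\bigl((G\bR')^{-1}\,Q\,D\,G\bR'\bigr),\qquad
Q=2R_{2a}^{-1}L^-\,P^-_{12}\,P_{a2}L^+R_{2a},
\]
where $R_{2a}=R_{2a}((k+1)\eta)$. We apply Lemma \ref{fusion} to $W_{k+1}\subset W_k\otimes V_a$.

The operator $G\bR'$ preserves $W_{k+1}$ and is proportional there to the operator $G$ for $k+1$. The operator $L^+R_{2a}$ is proportional on $W_{k+1}$ to $L^+$ for $k+1$. The operator $R_{2a}^{-1}L^-$ is a multiple of the residue of the inverse of the same fused product. So it preserves $W_{k+1}$ and is proportional there to $L^-$ for $k+1$.

The image of $L^+$ is totally symmetric, so the image of $P_{a2}L^+$ lies in $W_{k+1}\otimes V_2$. Hence the image of $Q$ lies in $W_{k+1}\otimes V_1\otimes V_2$, and the trace may be taken over $W_{k+1}$. On that subspace the image of $L^+R_{2a}$ is totally symmetric, and $P_{a2}$ may be dropped. What remains is a non-zero multiple of $Y^{(k+1)}_J(D)$.
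\end{proof}

\subsection{A density lemma}

Let $\cK$ be the field of $4\Gamma$-periodic meromorphic functions of $x$.

\begin{lem}\label{dense}
If $\omega\in\cK\otimes\cG^*$ and $\omega(x_k)(y_k)=0$ for all large $k$, then $\omega=0$.
\end{lem}

\begin{proof}
On the commutative algebra $\C1\oplus\cG$, the map $A_1$ is
\[
A(x)D=-C_1\bigl(R(-x)^{-1}D\bigr)R(x-\eta).
\]
For a vector field $\partial$ in $(x,\eta,\tau)$ put $\omega_\partial(x)(D)=\tr(DR(x)^{-1}\partial R(x))$. The fields $\partial_x$, $\partial_\eta+\frac x\eta\partial_x$ and $\partial_\tau$ commute with the shift $x\to x-\eta$. As $C_1$ is self-adjoint for the trace form, \eqref{Rprop} gives for these three fields
\begin{equation}\label{omega}
\omega_\partial(x-\eta)\bigl(A(x)D\bigr)=-\omega_\partial(x)(D)+\tr D\cdot\partial\log\rho(x).
\end{equation}

Let $\omega_0,\omega_1,\omega_2$ be the restrictions to $\cG$ of the forms for $\partial_x,\partial_\eta,\partial_\tau$. They are independent for generic $x$. Indeed, their leading terms at $x=0$ are the pairings with $h,\partial_\eta h,\partial_\tau h$. By \eqref{J} these are independent if the map $(\eta,\tau)\mapsto(1-\operatorname{cn}^2,1-\operatorname{dn}^2)=(\operatorname{sn}^2,\mathsf k^2\operatorname{sn}^2)$ has non-zero Jacobian, where $\mathsf k$ is the modulus. This holds because $d\mathsf k^2/d\tau\neq0$ and $\eta\notin\frac12\Gamma$.

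Let $z(x)=-\theta_1'(x)/(2\pi i\,\theta_1(x))$, so that $z(x+1)=z(x)$ and $z(x+\tau)=z(x)+1$. By \eqref{Rper}, the forms $\omega_0$, $\omega_1$ and $\tilde\omega_2=\omega_2+z\omega_0$ are $2\Gamma$-periodic. So they are a basis of $\cK\otimes\cG^*$. Put $(\phi\omega)(x)=-\omega(x-\eta)A(x)$. By \eqref{omega},
\[
\phi\omega_0=\omega_0,\qquad\phi\omega_1=\omega_1+\omega_0,\qquad
\phi\tilde\omega_2=\tilde\omega_2+\bigl(z(x-\eta)-z(x)\bigr)\omega_0 .
\]

Let $\cN$ be the $\cK$-space of all $\omega$ satisfying the hypothesis. It is stable under $\phi$ by Lemma \ref{step}. Take $D=1$ and $\partial=\partial_x$ in \eqref{omega}. At $x=-\eta$ the right side has residue $-3+4=1$, since $\det R$ has a triple zero there. By \eqref{res}, $\omega_0(x_1)(y_1)\ne0$, and then $\omega_0(x_k)(y_k)\neq0$ for all $k$. Thus $\cN\cap\cK\omega_0=0$.

Suppose $\cN\ne0$. The coefficients of $\omega_1,\tilde\omega_2$ embed $\cN$ in $\cK^2$ as a subspace stable under the shift by $\eta$. An $\eta$-periodic element of $\cK$ is constant, so this subspace contains a constant vector $(a,b)\ne(0,0)$. Let $\omega=a\omega_1+b\tilde\omega_2+f\omega_0\in\cN$. Then $\phi\omega-\omega\in\cN\cap\cK\omega_0=0$, which says that $f+bz-ax/\eta$ is $\eta$-periodic. Its derivative lies in $\cK$ and is therefore constant, so the function itself is constant. Hence $bz-ax/\eta\in\cK$. The period $4$ gives $a=0$, and then the period $4\tau$ gives $b=0$, a contradiction.
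\end{proof}

\subsection{Proof of Theorem \ref{pair}}\label{Apair}

In \eqref{X}, each $p\in J$ contributes two factors $w_\al(\mu-u_p)w_\beta(u_p-\mu)$, one factor $K_i(x)$, and the denominator $[u_1-u_p][u_p-u_2]$. Their multipliers cancel under a shift of $u_1$ or $u_2$ by $4\Gamma$, and so do those of the factors $w_\al(\pm x/2)$. Hence $X_{12}$ is $4\Gamma$-periodic in $u_1$ and $u_2$. The maps $A_i$ and the changes of order are $2\Gamma$-periodic. By Lemma \ref{dense} and \eqref{XY}, an identity built from these maps and linear in $g$ holds for $X_{12}(g)$ as soon as it holds for the $Y_J^{(k)}$. We say that it follows \emph{by density}. This gives the independence of the $p_\al$, and, by the $RLL$ relation, of the order of $J$.

\smallskip
(i) The second identity follows by density from Lemma \ref{step}. For the first, \eqref{R} and \eqref{C} give
\begin{align*}
R_{12}(x)L_2(x/2)P^-_{12}&=-[\eta+x]\,L_1(-x/2)P^-_{12},\\
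P^-_{12}L_2(-x/2)R_{12}(-x)&=-[\eta-x]\,P^-_{12}L_1(x/2).
\end{align*}
So conjugation by $R_{12}(x)$ exchanges the roles of $1$ and $2$ in \eqref{Y}, and density applies.

\smallskip
(v) Put $p,q$ next to each other in \eqref{Y}, set $u_q=u_p+\eta$, and multiply on the left by $P^-_{pq}$. By \eqref{qdet} the four $L$-operators at $p,q$ give $\delta(\mu-u_p)\delta(u_q-\mu)$, which cancels the corresponding denominators. This proves the first claim.

For the second take $p=3$. At $u_3=u_2+\eta$ we have $P^-_{23}L_3(x/2-\eta)L_2(x/2)=-\delta(x/2)P^-_{23}$, so $P^-_{23}Y_J(1)=0$. At $u_3=u_2-\eta$ we have $Y_J(1)P^-_{23}=0$ in the same way. Both identities pass to $X_{12}(g)1$ by density. By \eqref{exch}, the latter is the reduction to $0$ along $(3,2)$; the regularity needed here is part of (iv), whose proof does not use this claim.

\smallskip
(ii) Since $\tr_1P_{12}=1$ and $\delta(x/2)$ has the value $0$, we have $\ell_1Y_J=0$. So $\ell_1X_{12}(g)=0$, and $r_1X_{12}(g)=\ell_1A_1X_{12}(g)=0$ by (i).

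Let $\mathsf G$ be one of $\ell_p,r_p,A_p,\dagger$, or conjugation by a spin reversal. For $D'\in\cH_J$ define $D$ by $D_{12J}=D_{21J}=1\otimes1\otimes D'$. Then $D$ reduces to $D'$ along $(1,2)$, and $\mathsf GD$ reduces to $\mathsf GD'$. As $\mathsf G$ commutes with $A_1$, equation \eqref{res} shows that it commutes with $Y^{(1)}$. By Lemma \ref{step} it commutes with all $Y^{(k)}$, and by density with $X_{12}(g)$. In particular $X_{pq}(g')$ commutes with $A_1$. It also preserves reduction along $(1,2)$, by the first claim of (v), so the same argument applies to $\mathsf G=X_{pq}(g')$.

\smallskip
(iii) For the variables $u_p$ this is clear from \eqref{Rper}. For $u_1$, let $L=L^{(k)}$ and put
\[
\tilde L(v)=\s^1L(v+1/2)\quad(\la=1),\qquad \tilde L(v)=e^{\pi iv}\s^3L(v+\tau/2)\quad(\la=\tau).
\]
Then $\tilde L$ satisfies \eqref{Rper} and the $RLL$ relation, and $\tilde L(v)\tilde L(-v)$ is $\delta(v+\la/2)$ times a function without zeros. After rescaling, $\tilde L$ defines a trace of weight $x_k+\la$. With $\tilde\mu=\mu+\la/2$, the operators $\tilde L(u-\tilde\mu)$ and $\tilde L(\tilde\mu-u)$ are proportional to $\s^{(\la)}L(u-\mu)$ and $L(\mu-u)\s^{(\la)}$. Insert this in \eqref{Y}, where the scalars for $p\in J$ cancel against the denominator. By \eqref{XY} and density,
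\begin{equation}\label{Xper}
X_{12}(s_1gs_1)D\big|_{u_1\to u_1+\la}=s_1\bigl(X_{12}(g)(s_JDs_J)\bigr)s_1,
\end{equation}
where $s_j=\s^{(\la)}_j$ and $s_J=\prod_{p\in J}s_p$. This proves the claim for $u_1$, and (i) gives it for $u_2$.

\smallskip
(iv) In the order $12J$, formula \eqref{X} has the stated poles and possibly simple poles at $x\in\pm\eta+\Gamma$. By \eqref{Xper} we need only consider $x=\pm\eta$, where the residue is a multiple of $p_0(D;K_0(x),K_2(x))$. The representation $S_0\mapsto c$, $S_a\mapsto0$ has weight $\pm\eta$ for a suitable $c\neq0$, and for its trace the numerator of \eqref{Y} is $c^2p_0$. That numerator vanishes, since it contains $L_2(-\eta/2)=0$. So there is no pole.

By (i) the same holds in the order $21J$, and by commutation with $\dagger$ it holds in the orders $J21$ and $J12$. Here $J$ may be ordered arbitrarily. Both relative orders of any two sites occur in this list, so Lemma \ref{poles}(i) completes the proof. \qed

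\end{document}
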